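\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\textbf{Proof.}}{\qquad $\Box$ \bigskip }

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{The Karpelevi\v c Theorem for Several Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpelevi\v c determined the set $\Theta_n$ of numbers that occur, one at a time, as eigenvalues of stochastic matrices of order $n$. We consider several eigenvalues at once. We prove that for all $k$ and all $n\ge 400k$, the eigenvalues of geometric multiplicity at least $k$ form exactly the region $\Theta_{\lfloor n/k\rfloor}$. For eigenvalues near the unit circle whose arguments satisfy a non-resonance condition, we find the exact least order of a stochastic matrix that has all of them. For arbitrary arguments, we determine up to a constant factor the least order for which the eigenvectors peak at a common state. Here lattices take the place of Farey fractions, and random walks on finite abelian groups attain the optimal order of magnitude. We also find, up to an absolute constant, the largest possible number of eigenvalues in any disc centred on the unit circle.
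\end{abstract}
\end{frontmatter}

\section{Introduction}

A square matrix with nonnegative entries and row sums $1$ is called \emph{stochastic}. It is the transition matrix of a Markov chain, and an eigenvalue $\rho e^{\ii\theta}$ with $\rho$ close to $1$ records an oscillation that the chain sustains for about $1/(1-\rho)$ steps. Kolmogorov asked for the set $\Theta_n$ of eigenvalues of stochastic matrices of order $n$. These sets increase with $n$, so it is equivalent to ask for
$$N(\lambda)=\min\{n : \lambda\in\Theta_n\}.$$
After work of Dmitriev and Dynkin \cite{DD}, the question was answered by Karpelevi\v c \cite{Ka}. Ito \cite{I} simplified the statement, and Kirkland, Laffey and \v Smigoc \cite{KLS} found the boundary point on each ray. We give their result in the notation of \cite{VG1}, where a new proof can be found.

\begin{theorem}[\cite{Ka,KLS}]\label{thm:K}
Let $n\ge3$, and let $p/q<r/s$ be consecutive Farey fractions of order $n$ with $q<s$. For $2\pi p/q<\theta<2\pi r/s$ put $d=\lfloor n/q\rfloor$, $A=q\theta-2\pi p$ and $B=(2\pi r-s\theta)/d$. Then for $\rho\ge0$ we have $\rho e^{\ii\theta}\in\Theta_n$ if and only if
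$$\rho^{s/d}\sin A+\rho^q\sin B\le\sin(A+B).$$
Every other ray is conjugate to one of these, or passes through a root of unity of order at most $n$. In the latter case it lies in $\Theta_n$ up to the unit circle.
\end{theorem}

Thus $N(\lambda)$ is known explicitly. The nonnegative inverse eigenvalue problem asks for the whole spectrum, and explicit solutions are available only in small orders and for special families of lists; see \cite{VG2} and its references. Between the two problems lies the following question. \emph{How many states are needed to realise several given eigenvalues, with given multiplicities, if the rest of the spectrum is free?} The question also arises for positive linear systems, where spectral conditions such as Theorem \ref{thm:K} give lower bounds on the order of a realisation \cite{B,BF}. Theorem \ref{thm:K} shows that $\max_jN(\lambda_j)$ states are necessary for $\lambda_1,\dots,\lambda_m$, and a direct sum shows that $\sum_jN(\lambda_j)$ are sufficient. We know of no earlier result that closes this gap in large orders.

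We begin with a single eigenvalue that is repeated.

\begin{definition}
We denote by $\Theta_{n,k}$ the set of numbers that are eigenvalues of geometric multiplicity at least $k$ of some stochastic matrix of order $n$.
\end{definition}

Direct sums give $\Theta_{\lfloor n/k\rfloor}\subseteq\Theta_{n,k}$. The next example shows that this inclusion can be strict.

\begin{example}\label{ex:7}\rm
Let $C_7$ be the cyclic shift of order $7$, and let $c_j+\ii s_j=e^{2\pi\ii j/7}$. Define $a,b>0$ by
$$a+b=\frac{c_1-c_2}{c_1-c_3}\approx0.5550,\qquad a-b=\frac{s_2-s_1}{s_1+s_3}\approx0.1588,$$
and put $P(t)=\frac12(1-a-b+t+at^3+bt^4)$. The matrix $P(C_7)$ is stochastic, and the two equations say that $P(e^{2\pi\ii/7})=P(e^{4\pi\ii/7})$. The common value $\lambda\approx0.2843+0.4254\,\ii$ therefore belongs to $\Theta_{7,2}$. Every point of $\Theta_3$ satisfies $\sqrt3\,|\im\lambda|\le1-\re\lambda$, and this one does not. Hence $\Theta_{7,2}\ne\Theta_3$.
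\end{example}

Our first theorem says that this cannot happen once $n/k$ exceeds an absolute constant, however large $k$ is.

\begin{theorem}\label{thm:A}
For all $k\ge1$ and all $n\ge400k$ we have $\Theta_{n,k}=\Theta_{\lfloor n/k\rfloor}$.
\end{theorem}

For distinct eigenvalues the answer depends on arithmetic relations between the arguments. We write $e(t)=e^{2\pi\ii t}$, and $\nz{t}$ for the distance from $t$ to the nearest integer. Vectors $f\in\C^n$ are regarded as functions of the state $y$, with $\|f\|=\max_y|f(y)|$. Euclidean length is denoted by $|\cdot|$.

\begin{definition}
Eigenvalues $\lambda_1,\dots,\lambda_m$ of a stochastic matrix are \emph{coherent} if they have right eigenvectors $f_1,\dots,f_m$ with $\|f_j\|=1$ such that $\sum_j(1-|f_j(y)|^2)\le\frac14$ for some state $y$. We denote by $N^*(\lambda_1,\dots,\lambda_m)$ the least order of a stochastic matrix for which these numbers are coherent eigenvalues.
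\end{definition}

Informally, coherence means that a single run of the chain displays all $m$ oscillations. One eigenvalue is always coherent, so $N^*(\lambda)=N(\lambda)$. The eigenvalues of modulus $1$ of an irreducible matrix are coherent. So are eigenvalues close to the unit circle, unless the chain has large mean hitting times (Corollary \ref{cor:Kem}).

\begin{definition}
Let $x\in\R^m$ and $\varepsilon>0$. Let $M$ be a nonsingular $m\times m$ integer matrix with rows $w_1,\dots,w_m$, and let $b_1,\dots,b_m$ be the columns of $M^{-1}$. We call $M$ \emph{admissible} for $(x,\varepsilon)$ if
$$\sum_{i=1}^m\nz{w_i\cdot x}\,|b_i|^2\le\varepsilon .$$
The least value of $|\det M|$ over all admissible $M$ is denoted by $\nu(x,\varepsilon)$.
\end{definition}

For $m=1$, the number $\nu(x,\varepsilon)$ is the least $q\ge1$ with $\nz{qx}\le\varepsilon q^2$. The next result is an $m$-dimensional form of Theorem \ref{thm:K}. It holds for all arguments, with constants that depend only on $m$.

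\begin{theorem}\label{thm:B}
For each $m\ge 1$ there is $c(m)>0$ such that for all $x\in\R^m$ and $0<\varepsilon<1$, the numbers $\lambda_j=(1-\varepsilon)e(x_j)$ satisfy
$$c(m)\,\nu(x,\varepsilon)\le N^*(\lambda_1,\dots,\lambda_m)\le400^m\,\nu(x,\varepsilon).$$
The upper bound is provided by a random walk on a finite abelian group.
\end{theorem}

Frobenius proved that the eigenvalues of modulus $1$ of an irreducible stochastic matrix of order $n$ are those of a rotation of a cyclic group of order at most $n$. Theorem \ref{thm:B} extends this into the disc: coherent eigenvalues of equal modulus are always eigenvalues of a random walk on an abelian group of order $O_m(n)$.

If no two of the given eigenvalues can be coherent with the available number of states, then we obtain an exact answer to our question. No assumption is made on the matrix.

\begin{theorem}\label{thm:C}
There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon<1$, and let $\lambda_j=\rho_je(x_j)$ for $j=1,\dots,m$, where $1-\varepsilon\le\rho_j<1$ and $N(\lambda_j)>400$. Let $k_1,\dots,k_m$ be positive integers, and put $S=\sum_jk_jN(\lambda_j)$. Suppose that
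\begin{equation}\label{eq:nonres}
\nu\big((x_i,x_j),\varepsilon\big)>C_0S\qquad\text{for all } i\ne j .
\end{equation}
Then there is a stochastic matrix of order $n$ having each $\lambda_j$ as an eigenvalue of geometric multiplicity at least $k_j$ if and only if $n\ge S$.
\end{theorem}

For almost all arguments and fixed $k_j$, the hypotheses hold whenever the $\rho_j$ are equal and close enough to $1$ (Corollary \ref{cor:generic}). The following example illustrates the last two theorems.

\begin{example}\rm
Consider $\lambda_1=\rho\,e(\sqrt2)$, $\lambda_2=\rho\,e(\sqrt3)$ and $\lambda_3=\rho\,e(\sqrt5)$. For all $\rho<1$ close enough to $1$, the least order of a stochastic matrix with these eigenvalues is exactly $N(\lambda_1)+N(\lambda_2)+N(\lambda_3)$. This number can be computed from Theorem \ref{thm:K}, and it is $(1-\rho)^{-1/3+o(1)}$. In contrast, $N^*(\lambda_1,\lambda_2,\lambda_3)=(1-\rho)^{-3/5+o(1)}$. The exponents come from Lemma \ref{lem:roth}.
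\end{example}

In Section \ref{sec:alg} we turn to algebraic multiplicity. The exact statement of Theorem \ref{thm:A} then fails in arbitrarily large orders. It survives up to an absolute constant, even for clusters: the largest possible number of eigenvalues within distance $\varepsilon$ of $e(x)$ lies between $\lfloor n/(20\nu(x,\varepsilon))\rfloor$ and $Cn/\nu(x,\varepsilon)$.

\section{Invariant Polytopes}

In this section we collect two facts about the coordinates of eigenvectors. The first is the invariant polygon argument of Dmitriev and Dynkin \cite{DD}, stated in $\C^k$.

\begin{definition}
Let $T$ be stochastic, and let $V\subseteq\ker(T-\lambda I)$ have basis $f_1,\dots,f_k$, where $k\ge 1$. Put $v_y=(f_1(y),\dots,f_k(y))$, and let $P\subset\C^k$ be the convex hull of the points $v_y$. For each vertex of $P$ choose one state $y$ for which $v_y$ is that vertex. We denote the set of chosen states by $X(V)$.
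\end{definition}

\begin{lemma}\label{lem:vertex}
We have $\lambda\in\Theta_{|X(V)|,k}$. Moreover, for each $y\in X(V)$ there is a nonzero $f\in V$ such that $\re f$ attains its maximum at $y$.
\end{lemma}
\begin{proof}
The point $\lambda v_y=\sum_zT_{yz}v_z$ lies in $P$, so it is a convex combination of the vertices. For $y\in X(V)$, the coefficients form the rows of a stochastic matrix $T'$ indexed by $X(V)$. The restrictions of $f_1,\dots,f_k$ to $X(V)$ lie in $\ker(T'-\lambda I)$. They are independent, because an element of $V$ that vanishes on $X(V)$ vanishes everywhere. For the second statement, each vertex maximises over $P$ some nonzero real-linear functional on $\C^k$, and such a functional is the real part of a complex-linear one.
\end{proof}

Let $\Pi_L$ be the convex hull of the $L$th roots of unity. Each point of $\Pi_L$ is an eigenvalue of a stochastic circulant of order $L$, with an eigenvector whose entries have modulus $1$. In particular $\Pi_L\subseteq\Theta_L$. For the role of these polygons in the doubly stochastic problem, see \cite{PM,VG3}.

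For $f\neq0$ we put
$$E(f)=\{y:|f(y)|\ge0.95\,\|f\|\}.$$

\begin{lemma}\label{lem:round}
Suppose that $N(\lambda)>400$. Then each $y\in X(V)$ belongs to $E(f)$ for some nonzero $f\in V$. Further, every eigenvector $f$ for $\lambda$ satisfies $|E(f)|\ge N(\lambda)$.
\end{lemma}
\begin{proof}
We show that every eigenvector $f$ for $\lambda$ satisfies
\begin{equation}\label{eq:round}
\max_y\re f(y)\ge0.95\,\|f\| .
\end{equation}
The first statement then follows from Lemma \ref{lem:vertex}. The second follows by taking $V=\C f$, for which $X(V)\subseteq E(f)$ and $|X(V)|\ge N(\lambda)$.

Write $\lambda=\rho\,e(x)$. By Dirichlet's theorem there is a reduced fraction $p/q$ with $1\le q\le400$ and $|qx-p|\le1/401$. After conjugating if necessary, $x=p/q+\tau$ with $\tau\ge0$. Let $L$ be the largest multiple of $q$ not exceeding $400$. Then $L>200$, and $L=400$ if $q=1$. In either case $\tan(\pi/L)/q\le\frac12\tan(\pi/200)$.

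The point $e(p/q)$ is a vertex of $\Pi_L$, we have $\tau<1/L$, and $\lambda\notin\Pi_L$. Hence $\tau>0$ and
$$\rho>\frac{\cos(\pi/L)}{\cos(\pi/L-2\pi\tau)}=\frac1{\cos2\pi\tau+\tan(\pi/L)\sin2\pi\tau}\ge e^{-2\pi\tau\tan(\pi/L)} .$$
It follows that $\rho^{1/(q\tau)}\ge e^{-\pi\tan(\pi/200)}>0.9518$.

Choose a state $y_0$ and a real number $\varphi$ with $f(y_0)=\|f\|\,e(-\varphi)$. Write $\varphi\equiv j_0p/q+s \pmod 1$ with $0\le j_0<q$ and $0\le s<1/q$. Let $j$ be the largest nonnegative integer with $j\equiv j_0\pmod q$ and $j\tau\le s$, or let $j=j_0$ if there is none. Then $|j\tau-s|\le q\tau\le1/401$ and $j\le\max\{q,s/\tau\}\le1/(q\tau)$. Therefore
$$\re (T^jf)(y_0)=\re\big(\lambda^jf(y_0)\big)\ge0.9518\cos(2\pi/401)\,\|f\|>0.95\,\|f\| .$$
Since $(T^jf)(y_0)$ is an average of values of $f$, this proves \eqref{eq:round}.
\end{proof}

\section{Multiple Eigenvalues}

In this section we prove Theorem \ref{thm:A}. If $n<kN(\lambda)$, we will show that one linear condition on the eigenspace removes at least $N(\lambda)$ states from the polytope. We start with a standard observation, used for instance in Grothendieck's theorem on subspaces of $L^\infty$ \cite[Theorem 5.2]{R}.

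\begin{lemma}\label{lem:peak}
Every subspace $V\subseteq\C^n$ of dimension $k\ge1$ contains a vector $f$ with $\|f\|=1$ and $\sum_y|f(y)|^2\le n/k$.
\end{lemma}
\begin{proof}
Let $Q$ be the orthogonal projection onto $V$, and let $Q_{zz}$ be its largest diagonal entry, so that $Q_{zz}\ge k/n$. We have $|Q_{yz}|^2\le Q_{yy}Q_{zz}\le Q_{zz}^2$ and $\sum_y|Q_{yz}|^2=Q_{zz}$. Take $f(y)=Q_{yz}/Q_{zz}$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $N=N(\lambda)>400$. Let $f$ and $g$ be eigenvectors of a stochastic matrix for $\lambda$, with $\|f\|=1$ and $\sum_y|f(y)|^2\le N$. If $|f(y_0)|=1$ and $g(y_0)=0$ for some state $y_0$, then $E(f)\cap E(g)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $y_1\in E(f)\cap E(g)$. Scale $g$ so that $\|g\|=1$ and $g(y_1)/f(y_1)>0$, and consider the eigenvectors $f_\pm=f\pm g/3$. Evaluating at $y_1$ and at $y_0$ gives $\|f_+\|\ge\frac43(0.95)$ and $\|f_-\|\ge1$. Thus
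\begin{equation}\label{eq:pm}
|f_+|\ge\tfrac43(0.95)^2>1.2\ \text{ on }E(f_+),\qquad |f_-|\ge0.95\ \text{ on }E(f_-).
\end{equation}
At every state we have
$$|f_+|^2+|f_-|^2=2|f|^2+\tfrac29|g|^2\le\tfrac{20}9<1.2^2+0.95^2,$$
so $E(f_+)$ and $E(f_-)$ are disjoint. Each has at least $N$ elements, by Lemma \ref{lem:round}. From \eqref{eq:pm} we get $|f|>0.86$ on $E(f_+)$ and $|f|>0.61$ on $E(f_-)$. Hence $\sum_y|f(y)|^2>(0.86^2+0.61^2)N>N$, a contradiction.
\end{proof}

We can now prove Theorem \ref{thm:A}, which we restate together with the inequality behind it.

\begin{theorem}\label{thm:mult}
If $\lambda\in\Theta_{n,k}$ and $N(\lambda)>400$, then $n\ge kN(\lambda)$. Consequently $\Theta_{n,k}=\Theta_{\lfloor n/k\rfloor}$ whenever $n\ge400k$.
\end{theorem}
\begin{proof}
Put $N=N(\lambda)$. We use induction on $k$, the case $k=1$ being the definition of $N$. Let $k\ge2$, let $T$ be stochastic of order $n$, and let $V\subseteq\ker(T-\lambda I)$ have dimension $k$. Suppose that $n<kN$. By Lemma \ref{lem:peak} there are $f\in V$ and $y_0$ with $|f(y_0)|=\|f\|=1$ and $\sum_y|f(y)|^2<N$.

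The space $V'=\{g\in V:g(y_0)=0\}$ has dimension $k-1$. By Lemma \ref{lem:round}, each state of $X(V')$ lies in $E(g)$ for some nonzero $g\in V'$. By Lemma \ref{lem:split}, it does not lie in $E(f)$. Hence
$$|X(V')|\le n-|E(f)|\le n-N<(k-1)N .$$
But $\lambda\in\Theta_{|X(V')|,k-1}$ by Lemma \ref{lem:vertex}, which contradicts the induction hypothesis.

Now let $n\ge400k$. If $\lambda\in\Theta_{n,k}\setminus\Theta_{\lfloor n/k\rfloor}$, then $N(\lambda)>400$ and $kN(\lambda)>n$, which we have just excluded. For the reverse inclusion, take the direct sum of $k$ copies of a stochastic matrix of order $\lfloor n/k\rfloor$ and an identity matrix.
\end{proof}

\begin{remark}\rm
Geometrically, let $400<N(\lambda)<\infty$, and consider polytopes that span $\C^k$ and are mapped into themselves by $\lambda$. The least number of vertices of such a polytope is $kN(\lambda)$, and it is attained by the convex hull of $k$ polygons lying in the coordinate lines. We have not optimised the constant $400$. By Example \ref{ex:7} it cannot be replaced by $3$.
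\end{remark}

\section{Lattices and Random Walks}

In this section we develop the properties of $\nu(x,\varepsilon)$ that we need. Here and in Section \ref{sec:several}, the letters $c$ and $C$ denote positive constants that depend only on $m$ and may change from line to line.

Large multiples of the identity are admissible, so $\nu(x,\varepsilon)$ is finite, and it is nonincreasing in $\varepsilon$. If $M$ is admissible for $(x,\varepsilon)$ and $t$ is a positive integer, then $tM$ is admissible for $(x,\varepsilon/t)$. Thus
\begin{equation}\label{eq:scale}
\nu(x,\varepsilon/t)\le t^m\,\nu(x,\varepsilon).
\end{equation}

\begin{lemma}\label{lem:walk}
Let $M$ be admissible for $(x,\varepsilon)$, and let $\mathcal L=M^{-1}\Z^m$.
\begin{enumerate}
\item There is a random vector $\xi$ with values in $\mathcal L$ such that $\E\xi=x$ and $\E|\xi-x|^2\le\varepsilon$.
\item There is a random walk on an abelian group of order $|\det M|$ with eigenvalues $\mu_1,\dots,\mu_m$ such that $|\mu_j-e(x_j)|\le20\varepsilon$. The corresponding eigenvectors have all entries of modulus $1$.
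\end{enumerate}
\end{lemma}
\begin{proof}
We have $x=\sum_i(w_i\cdot x)b_i$. Round each $w_i\cdot x$ independently up or down to an integer $\eta_i$, in such a way that $\E\eta_i=w_i\cdot x$. The variance of $\eta_i$ is at most $\nz{w_i\cdot x}$, so $\xi=\sum_i\eta_ib_i$ satisfies 1.

The lattice $\mathcal L$ contains $\Z^m$ with index $|\det M|$. Consider the walk $g\mapsto g+\xi$ on $\mathcal L/\Z^m$. The function $g\mapsto e(g_j)$ is an eigenvector with eigenvalue $\mu_j=\E\,e(\xi_j)$. Since $|e(t)-1-2\pi\ii t|\le2\pi^2t^2$, we have $|\mu_je(-x_j)-1|\le2\pi^2\varepsilon<20\varepsilon$.
\end{proof}

To construct admissible matrices we use Khintchine's transference theorem for inhomogeneous approximation, in the form given by H\aa stad \cite{H}. If $\Gamma\subset\R^d$ is a lattice of full rank with dual $\Gamma^*$, and $\alpha\in\R^d$, then there is a nonzero $\gamma\in\Gamma^*$ with
\begin{equation}\label{eq:trans}
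\nz{\gamma\cdot\alpha}\ge\frac{|\gamma|\,\dist(\alpha,\Gamma)}{6d^2+1}.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\delta_1,\dots,\delta_m>0$, and let $U_1,\dots,U_m$ be subspaces of $\R^m$ with $\dim U_i=i$. Suppose that for each $i$ and each $a\in U_i$ with $|a|=\delta_i$,
\begin{equation}\label{eq:sep}
|a-\ell x-p|^2+|\ell|\varepsilon\ge\delta_i^2\qquad\text{for all }\ell\in\Z,\ p\in\Z^m .
\end{equation}
Then $\nu(x,\varepsilon)\le C/(\delta_1\cdots\delta_m)$.
\end{lemma}
\begin{proof}
We choose $w_1,\dots,w_m\in\Z^m$ in turn. At step $i$, write $\delta=\delta_i$, and take $a\in U_i$ with $|a|=\delta$ that is orthogonal to $w_1,\dots,w_{i-1}$. Consider the following lattice in $\R^{1+m}$ and its dual:
\begin{align*}
\Gamma&=\big\{\big(\ell\varepsilon/\delta^2,\ (\ell x+p)/\delta\big):\ell\in\Z,\ p\in\Z^m\big\},\\
\Gamma^*&=\big\{\big((r-w\cdot x)\delta^2/\varepsilon,\ \delta w\big):r\in\Z,\ w\in\Z^m\big\}.
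\end{align*}
By \eqref{eq:sep}, the point $\alpha=(0,a/\delta)$ has distance at least $\frac12$ from $\Gamma$. So \eqref{eq:trans} gives a nonzero $\gamma\in\Gamma^*$ with $\nz{w\cdot a}\ge c|\gamma|$. In particular $|\gamma|\le C$ and $|w\cdot a|\ge c|\gamma|$. Multiply $\gamma$ by the integer $\lceil1/|\gamma|\rceil$, which puts its length between $1$ and $C+1$. The resulting integer vector $w_i$ satisfies
\begin{equation}\label{eq:w}
\delta_i|w_i|\le C,\qquad\nz{w_i\cdot x}\le C\varepsilon/\delta_i^2,\qquad|w_i\cdot a|\ge c .
\end{equation}
The last inequality shows that $\delta_iw_i$ has distance at least $c$ from the span of $w_1,\dots,w_{i-1}$.

Let $M$ have rows $w_i$, and let $D=\mathrm{diag}(\delta_1,\dots,\delta_m)$. The entries of $DM$ are bounded by $C$, and $c\le|\det DM|\le C$. Hence the entries of $(DM)^{-1}$ are bounded by $C$. Its columns are $b_i/\delta_i$, so $|b_i|\le C\delta_i$. By \eqref{eq:w}, $M$ is admissible for $(x,C\varepsilon)$. Since $|\det M|\le C/(\delta_1\cdots\delta_m)$, the result follows from \eqref{eq:scale}.
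\end{proof}

We say that $x\in\R^m$ is of \emph{Roth type} if for every $\eta>0$ the numbers $|w|^{m+\eta}\nz{w\cdot x}$, for nonzero $w\in\Z^m$, are bounded away from zero. By Khintchine's transference principle \cite[Chapter V]{Ca}, the numbers $\ell^{1/m+\eta}\dist(\ell x,\Z^m)$, for integers $\ell\ge1$, are then also bounded away from zero for every $\eta>0$. Almost every $x$ is of Roth type, by the Borel--Cantelli lemma. By Schmidt's theorem \cite{S}, so is every $x$ with algebraic coordinates such that $1,x_1,\dots,x_m$ are linearly independent over $\mathbb Q$.

\begin{lemma}\label{lem:roth}
If $x\in\R^m$ is of Roth type, then $\nu(x,\varepsilon)=\varepsilon^{-m/(m+2)+o(1)}$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
Let $M$ be admissible, and let $\xi$ be as in Lemma \ref{lem:walk}. By Minkowski's theorem, some nonzero integer combination $w$ of the rows of $M$ has $|w|\le C|\det M|^{1/m}$. The random integer $w\cdot\xi$ has mean $w\cdot x$, so its variance is at least $\frac12\nz{w\cdot x}$. Thus $\nz{w\cdot x}\le2|w|^2\varepsilon$. This forces $|w|\ge\varepsilon^{-1/(m+2)+o(1)}$, and the lower bound follows.

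For the upper bound, fix $\eta>0$ and put $\delta=\varepsilon^{1/(m+2)+\eta}$. If $1\le|\ell|\le\delta^2/\varepsilon$, then $|\ell|\le\varepsilon^{-m/(m+2)}$, and so $\dist(\ell x,\Z^m)\ge2\delta$ when $\varepsilon$ is small. For such $\ell$, \eqref{eq:sep} holds with $\delta_i=\delta$ for every $a$ of length $\delta$. It also holds for $|\ell|>\delta^2/\varepsilon$, and for $\ell=0$ once $\delta\le\frac12$. Lemma \ref{lem:dual} gives $\nu(x,\varepsilon)\le C\delta^{-m}$.
\end{proof}

\section{Several Eigenvalues}\label{sec:several}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}. The main task is to obtain a lattice from an arbitrary stochastic matrix. We attach to the eigenvectors a piecewise quadratic function on the torus that is almost invariant under translation by $x$. One of its pieces will supply the data for Lemma \ref{lem:dual}.

With Section \ref{sec:alg} in mind, we allow approximate eigenvectors. Let $T$ be stochastic, let $x\in\R^m$ and $\varepsilon>0$, and let $f_1,\dots,f_m$ be vectors. Put $u(y)=\sum_j(1-|f_j(y)|^2)$, and assume that
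\begin{equation}\label{eq:hyp}
\|f_j\|\le1,\quad\|Tf_j-e(x_j)f_j\|\le\varepsilon\quad(1\le j\le m),\qquad\min_yu(y)\le\tfrac14 .
\end{equation}
Choose $\theta(y)\in[0,1)^m$ with $f_j(y)=|f_j(y)|\,e(\theta_j(y))$, and define a $\Z^m$-periodic function on $\R^m$ by
\begin{equation}\label{eq:h}
h(\varphi)=\min_{y,\ p\in\Z^m}\big\{5m\,u(y)+|\varphi-\theta(y)-p|^2\big\}.
\end{equation}
Every point of $\R^m$ is within $\sqrt m/2$ of $\Z^m$, so $h\le5m/4+m/4$. Hence any state $y$ that attains the minimum has $u(y)\le\frac12$.

\begin{lemma}\label{lem:drift}
For all $\varphi\in\R^m$ we have $h(\varphi+x)\le h(\varphi)+11m^2\varepsilon$.
\end{lemma}
\begin{proof}
First note that if $\omega=|\omega|e^{\ii\alpha}$ with $|\alpha|\le\pi$, then
\begin{equation}\label{eq:arg}
|\alpha|\le\pi|\omega-1|,\qquad|\alpha-\im\omega|\le9|\omega-1|^2 .
\end{equation}
For the first inequality, $|\omega-1|\ge|\sin\alpha|$ if $|\alpha|\le\pi/2$, and $|\omega-1|\ge1$ otherwise. The second follows from the series for $\log\omega$ if $|\omega-1|\le\frac12$, and from the first inequality otherwise.

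Let $(y,p)$ attain the minimum in \eqref{eq:h}, and put $a=\varphi-\theta(y)-p$. Then $|a|\le\sqrt m/2$, and $|f_j(y)|^2\ge\frac12$ for all $j$. Let $Y$ be a random state distributed according to row $y$ of $T$. Put
$$\omega_j=\frac{f_j(Y)}{e(x_j)f_j(y)},\qquad\sigma=\sum_j\E|\omega_j-1|^2 .$$
By \eqref{eq:hyp}, $|\E\omega_j-1|\le\varepsilon/|f_j(y)|\le\sqrt2\,\varepsilon$. Expanding $|\omega_j|^2$ about $1$ gives
$$\E|f_j(Y)|^2\ge|f_j(y)|^2-2\varepsilon+\tfrac12\E|\omega_j-1|^2,$$
and so
\begin{equation}\label{eq:u}
\E u(Y)\le u(y)+2m\varepsilon-\sigma/2 .
\end{equation}

Let $\xi\in[-\frac12,\frac12]^m$ be congruent to $\theta(Y)-\theta(y)-x$ modulo $\Z^m$, so that $\omega_j=|\omega_j|e(\xi_j)$. From \eqref{eq:arg} we get $\E|\xi|^2\le\sigma/4$ and $|\E\xi|\le\sum_j|\E\xi_j|\le m\varepsilon+2\sigma$. Hence
\begin{equation}\label{eq:a}
\E|a-\xi|^2\le|a|^2+\sqrt m\,(m\varepsilon+2\sigma)+\sigma/4 .
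\end{equation}
Now $\varphi+x-\theta(Y)$ is congruent to $a-\xi$, so $h(\varphi+x)\le5m\,\E u(Y)+\E|a-\xi|^2$. Insert \eqref{eq:u} and \eqref{eq:a}. The coefficient of $\sigma$ is $2\sqrt m+\frac14-\frac{5m}2<0$, and the coefficient of $\varepsilon$ is at most $11m^2$.
\end{proof}

\begin{theorem}\label{thm:core}
Suppose that \eqref{eq:hyp} holds, and that at most $n$ states satisfy $u(y)\le\frac12$. Then $\nu(x,\varepsilon)\le Cn$.
\end{theorem}
\begin{proof}
Put $A=11m^2$. We first show that the inequality of Lemma \ref{lem:drift} can be reversed at most points. The function $g(\varphi)=h(\varphi)-h(\varphi+x)+A\varepsilon$ is nonnegative, and its integral over $\R^m/\Z^m$ is $A\varepsilon$. Put $B=4A(2m)^m$, and call $\psi$ \emph{good} if $\sum_{t=0}^{\ell-1}g(\psi+tx)\le B\ell\varepsilon$ for all $\ell\ge1$. By the maximal ergodic theorem, the points of the torus that are not good have measure at most $A/B=\frac14(2m)^{-m}$. The sum telescopes, so every good point satisfies
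\begin{equation}\label{eq:good}
h(\psi)\le h(\psi+\ell x)+B\ell\varepsilon\qquad\text{for all }\ell\ge0 .
\end{equation}

Next we find a good point well inside a large region on which $h$ is quadratic. In \eqref{eq:h} we may omit the states with $u(y)>\frac12$, and keep only one state for each value of the pair $(u(y),\theta(y))$. For each of the at most $n$ remaining states, let
$$W_y=\{\varphi\in\R^m:h(\varphi)=5m\,u(y)+|\varphi-\theta(y)|^2\}.$$
Any two of the remaining functions in \eqref{eq:h} differ by a nonzero affine function. So the sets $W_y$ are compact and convex, and their integer translates cover $\R^m$ with overlaps of measure zero. Their volumes therefore sum to $1$, and those of volume at least $1/(2n)$ have total volume at least $\frac12$.

By John's theorem \cite{J}, each of these large sets $W_y$ contains a translate $z_y+\mathcal E_y$ of an ellipsoid $\mathcal E_y$ centred at $0$, whose volume is at least $m^{-m}$ times that of $W_y$. The sets $z_y+\frac12\mathcal E_y$ cover a part of the torus of measure at least $\frac12(2m)^{-m}$. Hence one of them contains a good point $\psi$, and for this $y$ we have $\psi+\frac12\mathcal E_y\subseteq W_y$. Let $\delta_1\ge\dots\ge\delta_m$ be the lengths of the semi-axes of $\frac14\mathcal E_y$, and let $U_i$ be the span of the first $i$ axes. Then
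\begin{equation}\label{eq:vol}
\delta_1\cdots\delta_m\ge c/n .
\end{equation}

Let $a\in U_i$ with $|a|=\delta_i$, let $\ell\in\Z$ and $p\in\Z^m$, and put $d=a-\ell x-p$. We claim that
\begin{equation}\label{eq:claim}
2\delta_i^2\le2|d|^2+(A+B)|\ell|\varepsilon .
\end{equation}
By changing the signs of $a$, $\ell$ and $p$, we may assume that $\ell\ge0$. Since $a\in\frac14\mathcal E_y$, the points $\psi$, $\psi+a$ and $\psi+2a$ lie in $W_y$, and so
$$h(\psi)+h(\psi+2a)-2h(\psi+a)=2\delta_i^2 .$$
By periodicity, Lemma \ref{lem:drift} and \eqref{eq:good},
$$h(\psi+2a)\le h(\psi+a+d)+A\ell\varepsilon,\qquad h(\psi)\le h(\psi+a-d)+B\ell\varepsilon .$$
Finally, $h(\varphi)-|\varphi|^2$ is a minimum of affine functions, so it is concave. Hence
$$h(\psi+a+d)+h(\psi+a-d)-2h(\psi+a)\le2|d|^2 .$$
The last three displays give \eqref{eq:claim}.

Thus \eqref{eq:sep} holds with $(A+B)\varepsilon/2$ in place of $\varepsilon$. The theorem follows from Lemma \ref{lem:dual}, \eqref{eq:vol} and \eqref{eq:scale}.
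\end{proof}

We are now in a position to prove the two remaining theorems of the Introduction.

\medskip
\textbf{Proof of Theorem \ref{thm:B}.}
If $\lambda_1,\dots,\lambda_m$ are coherent eigenvalues of a stochastic matrix of order $n$, then their eigenvectors satisfy \eqref{eq:hyp}. Theorem \ref{thm:core} gives the lower bound.

For the upper bound, apply Lemma \ref{lem:walk} with $\varepsilon/100$ in place of $\varepsilon$. By \eqref{eq:scale} we obtain a walk on a group of order at most $100^m\nu(x,\varepsilon)$, with eigenvalues $\mu_j=e(x_j)\zeta_j$, where $|\zeta_j-1|\le\varepsilon/5$. Then $|\zeta_j^{-1}-1|\le\varepsilon/4$, so $\beta_j=\lambda_j/\mu_j=(1-\varepsilon)\zeta_j^{-1}$ satisfies
$$|\re\beta_j|+|\im\beta_j|\le(1-\varepsilon)(1+\sqrt2\,\varepsilon/4)\le1 .$$
Thus $\beta_j\in\Pi_4$, and $\beta_j$ is an eigenvalue of a random walk on $\Z/4\Z$. Take the Kronecker product of the first walk with these $m$ walks. It is a random walk on an abelian group of order at most $400^m\nu(x,\varepsilon)$. Each $\lambda_j=\mu_j\beta_j$ is an eigenvalue, with an eigenvector whose entries have modulus $1$, so these eigenvalues are coherent.\qquad$\Box$

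\bigskip
\textbf{Proof of Theorem \ref{thm:C}.}
Let $C_0$ be the constant of Theorem \ref{thm:core} for $m=2$. If $n\ge S$, a direct sum has the required eigenvalues.

Suppose that $T$ is stochastic of order $n<S$, and that $V_j\subseteq\ker(T-\lambda_jI)$ has dimension $k_j$ for each $j$. By Lemma \ref{lem:vertex} and Theorem \ref{thm:mult}, $|X(V_j)|\ge k_jN(\lambda_j)$. So there is a state $y\in X(V_i)\cap X(V_j)$ for some $i\ne j$. By Lemma \ref{lem:round} there are $f\in V_i$ and $g\in V_j$ with $\|f\|=\|g\|=1$ and $|f(y)|,|g(y)|\ge0.95$. Since $2(1-0.95^2)<\frac14$, the pair $f,g$ satisfies \eqref{eq:hyp} for $(x_i,x_j)$. Theorem \ref{thm:core} gives $\nu((x_i,x_j),\varepsilon)\le C_0n$, which contradicts \eqref{eq:nonres}.\qquad$\Box$
\bigskip

The next corollary applies to almost all arguments, and its second part places no restriction on the moduli.

\begin{corollary}\label{cor:generic}
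Fix $x_1,\dots,x_m$ such that each $x_j$ and each pair $(x_i,x_j)$, $i\ne j$, is of Roth type, and fix positive integers $k_1,\dots,k_m$. For $\rho_1,\dots,\rho_m\in[0,1)$ put $\lambda_j=\rho_je(x_j)$ and $S=\sum_jk_jN(\lambda_j)$. Let $n_0$ be the least order of a stochastic matrix having each $\lambda_j$ as an eigenvalue of geometric multiplicity at least $k_j$.
\begin{enumerate}
\item If the $\rho_j$ are equal and close enough to $1$, then $n_0=S$.
\item In general, $S-O(S^{3/4})\le n_0\le S$, uniformly in the $\rho_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $n_0\le S$, and we may assume that $S$ is large. By Theorem \ref{thm:B} with $m=1$ and Lemma \ref{lem:roth}, $N(\lambda_j)=(1-\rho_j)^{-1/3+o(1)}$ as $\rho_j\to1$, and $N(\lambda_j)$ stays bounded when $\rho_j$ stays away from $1$. Let $J=\{j:N(\lambda_j)\ge S^{3/4}\}$ and $\varepsilon=S^{-11/5}$. For $j\in J$ we have $N(\lambda_j)>400$ and $1-\rho_j\le S^{-9/4+o(1)}\le\varepsilon$. By Lemma \ref{lem:roth}, $\nu((x_i,x_j),\varepsilon)=S^{11/10+o(1)}>C_0S$ for $i\ne j$. Theorem \ref{thm:C} now gives $n_0\ge\sum_{j\in J}k_jN(\lambda_j)$, which proves 2. If the $\rho_j$ are equal, then $J$ contains every index, which proves 1.
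\end{proof}

We close the section with a sufficient condition for coherence. Let $T$ be irreducible with stationary distribution $\pi$, and let $\tau_y\ge0$ be the first time at which the chain is in state $y$. The quantity $K(T)=\sum_y\pi_y\E_z\tau_y$ does not depend on the initial state $z$, and is known as \emph{Kemeny's constant} \cite{KS}.

\begin{corollary}\label{cor:Kem}
Let $0<\varepsilon<1$, and let $T$ be an irreducible stochastic matrix of order $n$ with eigenvalues $\rho_je(x_j)$, $j=1,\dots,m$, where $\rho_j\ge1-\varepsilon$. If $K(T)\le1/(8m\varepsilon)$, then these eigenvalues are coherent, and $n\ge c\,\nu(x,\varepsilon)$.
\end{corollary}
\begin{proof}
Take eigenvectors with $\|f_j\|=|f_j(z_j)|=1$, and put $u_j=1-|f_j|^2$. By Jensen's inequality, $Tu_j\le1-\rho_j^2|f_j|^2\le u_j+2\varepsilon$. Optional stopping gives $u_j(y)\le2\varepsilon\,\E_{z_j}\tau_y$. Hence $\sum_y\pi_yu(y)\le2m\varepsilon K(T)\le\frac14$. So $u(y)\le\frac14$ for some $y$, and Theorem \ref{thm:core} applies.
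\end{proof}

\begin{remark}\rm
Fix $m\ge2$ typical arguments and a common modulus $1-\varepsilon$. The least order is $\varepsilon^{-1/3+o(1)}$, which is much smaller than $\nu(x,\varepsilon)=\varepsilon^{-m/(m+2)+o(1)}$. By Corollary \ref{cor:Kem}, for small $\varepsilon$ every realising matrix of nearly minimal order is reducible or has Kemeny's constant greater than $1/(8m\varepsilon)$.
\end{remark}

\section{Algebraic Multiplicity}\label{sec:alg}

In this section eigenvalues are counted with algebraic multiplicity, and $C$ denotes an absolute constant. In place of Lemma \ref{lem:peak} we use the following form of the Kiefer--Wolfowitz theorem \cite{KW}.

\begin{lemma}\label{lem:KW}
Let $V\subseteq\C^n$ have dimension $k\ge1$. There are a probability vector $\mu$ and a basis $f_1,\dots,f_k$ of $V$ such that $\sum_y\mu_yf_i(y)\overline{f_j(y)}=\delta_{ij}$, and $\sum_i|f_i(y)|^2\le k$ for every $y$.
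\end{lemma}
\begin{proof}
Start with any basis, and let $v_y\in\C^k$ be the column of its values at $y$. Choose $\mu$ to maximise the determinant of $G=\sum_y\mu_yv_yv_y^*$. The maximum is positive, so after a change of basis $G=I$. The derivative of $\det((1-t)I+tv_yv_y^*)$ at $t=0$ is $|v_y|^2-k$, and by maximality it is not positive.
\end{proof}

\begin{theorem}\label{thm:cluster}
Let $x\in\R$ and $\varepsilon>0$. Let $k$ be the largest number of eigenvalues that a stochastic matrix of order $n$ can have in the disc $\{z:|z-e(x)|\le\varepsilon\}$. Then
$$\left\lfloor\frac{n}{20\,\nu(x,\varepsilon)}\right\rfloor\le k\le\frac{Cn}{\nu(x,\varepsilon)} .$$
In particular, an eigenvalue $\lambda$ with $0<|\lambda|<1$ has algebraic multiplicity at most $400Cn/N(\lambda)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:walk} and \eqref{eq:scale}, some stochastic matrix of order at most $20\nu(x,\varepsilon)$ has an eigenvalue in the disc. Direct sums give the lower bound.

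Let $T$ have $k\ge1$ eigenvalues in the disc, and let $V$ be the sum of their generalised eigenspaces. Put
$$R=\varepsilon\big((1+\varepsilon)I-e(-x)T\big)^{-1}=\sum_{t\ge0}\varepsilon(1+\varepsilon)^{-t-1}e(-tx)T^t .$$
The absolute row sums of $R$ are at most $1$, and $RV\subseteq V$. The eigenvalues of $R|_V$ have the form $1/(1+\zeta)$ with $|\zeta|\le1$, so they have real part at least $\frac12$.

Take $\mu$ and $f_1,\dots,f_k$ from Lemma \ref{lem:KW}. For each state $z$ put
$$g_z=\frac1k\sum_i\overline{f_i(z)}\,f_i,\qquad F_z=Rg_z .$$
Then $\|F_z\|\le\|g_z\|\le1$. By orthonormality,
$$\re\sum_z\mu_zF_z(z)=\frac1k\re\tr(R|_V)\ge\frac12 ,$$
so the set $Z=\{z:\re F_z(z)\ge\frac14\}$ has $\mu(Z)\ge\frac13$. For each $y$, the vector $((Rf_i)(y))_i=\sum_sR_{ys}(f_i(s))_i$ has length at most $\sqrt k$. Using orthonormality again,
$$\sum_z\mu_z\sum_y|F_z(y)|^2=\frac1{k^2}\sum_y\sum_i|(Rf_i)(y)|^2\le\frac nk .$$
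Hence there is $z\in Z$ with $\sum_y|F_z(y)|^2\le3n/k$.

Let $f=F_z/\|F_z\|$. Since $\|F_z\|\ge\frac14$, we have $\sum_y|f(y)|^2\le48n/k$, so at most $96n/k$ states satisfy $|f(y)|^2\ge\frac12$. The definition of $R$ gives $e(-x)TF_z-F_z=\varepsilon(F_z-g_z)$, and so $\|Tf-e(x)f\|\le8\varepsilon$. By \eqref{eq:scale} and Theorem \ref{thm:core} with $m=1$,
$$\nu(x,\varepsilon)\le8\,\nu(x,8\varepsilon)\le Cn/k .$$
For the last statement, write $\lambda=(1-\varepsilon)e(x)$, and use $N(\lambda)\le400\,\nu(x,\varepsilon)$ from Theorem \ref{thm:B}.
\end{proof}

Our last example shows that Theorem \ref{thm:A} becomes false if geometric multiplicity is replaced by algebraic multiplicity, whatever constant is used in place of $400$.

\begin{example}\rm
For each $N\ge3$ we construct a stochastic matrix of order $2N+1$ with a multiple eigenvalue outside $\Theta_N$. In the sector $0\le\arg z\le2\pi/N$ the region $\Theta_N$ coincides with $\Pi_N$ \cite{DD}. Let $\lambda_0=(1+e(1/N))/2$ be the midpoint of the side in that sector.

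The point $\lambda_0$ is interior to the triangle with vertices $0$, $1$ and $e(1/(N+1))$. So each $w$ near $\lambda_0$ can be written as $w=a+b\,e(1/(N+1))$, where $a$, $b$ and $\gamma=1-a-b$ are positive. Let $C_N$ denote the cyclic shift of order $N$, and put
$$T_0=\begin{pmatrix}A&0\\B&D\end{pmatrix},\qquad A=\tfrac12(I+C_N),\qquad D=aI+bC_{N+1}.$$
Here the first row of $B$ is $(\gamma,0,\dots,0)$, and all entries in its other rows are $\gamma/N$. Obtain $T_t$ from $T_0$ by moving weight $t^2\le\frac12$ from position $(1,1)$ to position $(1,N+1)$. Then $T_t$ is stochastic, and
\begin{gather*}
\det(zI-T_t)=\det(zI-T_0)\big(1-t^2r(z)\big),\\
r(z)=\big[(zI-D)^{-1}B(zI-A)^{-1}\big]_{11}-\big[(zI-A)^{-1}\big]_{11}.
\end{gather*}

The numbers $\lambda_0$ and $w$ are simple eigenvalues of $A$ and $D$, respectively. So $H(z,w)=(z-\lambda_0)(z-w)r(z)$ is smooth near $(\lambda_0,\lambda_0)$ and holomorphic in $z$. The spectral projections of the two circulants give $H(\lambda_0,\lambda_0)=\kappa$, where $\kappa>0$ is the value of $\gamma/(N(N+1))$ at $w=\lambda_0$. The eigenvalues of $T_t$ near $\lambda_0$ are the zeros of $(z-\lambda_0)(z-w)-t^2H(z,w)$.

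Put $z=\lambda_0+t\zeta$ and $w=\lambda_0+t\eta$. For $t\ne0$, the conditions for a multiple zero become
$$\zeta(\zeta-\eta)=H(z,w),\qquad2\zeta-\eta=t\,\partial_zH(z,w).$$
At $t=0$ these equations have the solution $\zeta=\ii\sqrt\kappa$, $\eta=2\zeta$, where their complex Jacobian in $(\zeta,\eta)$ is $2\zeta\ne0$. By the implicit function theorem, for each small $t>0$ we can choose $w$ so that $T_t$ has a multiple eigenvalue $\lambda_0+\ii t\sqrt\kappa+O(t^2)$. The outer normal of the side is $e^{\pi\ii/N}$, which has positive imaginary part. So this eigenvalue lies outside $\Theta_N$.
\end{example}

\end{document}
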